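\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmCR}{Crandall--Rabinowitz Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title{\bf Doubly connected V-states by bifurcation\\ in the supremum norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of de la Hoz, Hmidi, Mateu and Verdera on
the bifurcation of $m$-fold symmetric $V$-states from an annulus, for the full
range of parameters and at both angular velocities. The bifurcation argument is
carried out among boundaries that are merely continuous, where differentiability
of the equation follows from dominated convergence. The solutions are regular
because they are level curves of the relative stream function.
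\end{abstract}

\section{Introduction}

The vorticity $\omega$ of an ideal incompressible fluid filling the plane
evolves according to
\begin{equation}\label{euler}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=i\nabla\psi,\qquad
\psi(z,t)=\frac1{2\pi}\int_\C\log|z-\zeta|\,\omega(\zeta,t)\,dA(\zeta).
\end{equation}
We identify vectors with complex numbers and write $dA$ for area measure. By
Yudovich's theorem, each initial vorticity in $L^1\cap L^\infty$ gives rise to
exactly one global weak solution \cite[Chapter 8]{MB}. A bounded domain $D$ is
called a $V$-state with angular velocity $\Omega$ if the solution starting from
$\chi_D$ is $\chi_D(e^{-i\Omega t}z)$. We call $D$ $m$-fold symmetric if it is
invariant under $z\mapsto e^{2\pi i/m}z$ and $z\mapsto\overline z$.

The classical examples are discs and Kirchhoff's ellipses. Simply connected
$V$-states with higher symmetry were computed by Deem and Zabusky \cite{DZ}.
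Burbea \cite{B} obtained them by bifurcation from the disc, and his argument was
completed by Hmidi, Mateu and Verdera \cite{HMV}. For domains with one hole the
role of the disc is played by the annulus
$$
A_b=\{z\in\C: b<|z|<1\},\qquad 0<b<1,
$$
which is a $V$-state for every $\Omega$. De la Hoz, Hmidi, Mateu and Verdera
\cite{HHMV} proved the following result, whose precise form is Theorem B below.

\begin{thmA}
Annuli are not the only doubly connected $V$-states.
\end{thmA}

The proof in \cite{HHMV} parametrizes the two boundary curves by conformal
mappings and applies the Crandall--Rabinowitz theorem to a system of Cauchy-type
integrals acting from $C^{1+\alpha}$ to $C^\alpha$. Most of the work goes into
showing that this system is continuously differentiable and into analysing its
linearization. Later authors replaced conformal mappings by polar coordinates;
see Castro, C\'ordoba and G\'omez-Serrano \cite{CCG}, and the theory for general
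kernels of Hmidi, Xue and Xue \cite{HXX1}, which is extended to doubly connected
patches in \cite{HXX2}. That approach still requires estimates for singular
kernels, and for their variations, in norms that control derivatives of the
boundary. The recent accounts of Burbea's theorem by Garc\'{\i}a \cite{G} and
Hmidi \cite{H} also work in H\"older spaces.

The purpose of this paper is to show that these estimates can be dispensed with.
We write the condition that the boundary consists of streamlines, without
differentiating it, as an eigenvalue problem $G(f)=\Omega f$ for a pair $f$ of
\emph{continuous} functions. After a rescaling of the variable of integration,
the logarithmic kernel no longer depends on $f$. Then $G$ is of class $C^1$ in
the supremum norm, simply because $\log|\sin\eta|$ is integrable. The operator
$G'(0)$ is a constant diagonal matrix plus a convolution, and transversality
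amounts to a $2\times2$ matrix having distinct eigenvalues. Regularity of the
boundary is recovered at the end from the implicit function theorem in the
plane. No result of \cite{HHMV} is used.

Several ingredients are borrowed. The undifferentiated streamline condition
underlies \cite{B} and \cite{HMV}, and the relative stream function is used
systematically in \cite{HMW}. The parametrization $r=\sqrt{b^2+2f}$ is that of
\cite{BHM,HHR,HXX1,G}, and the equations of \cite{HXX1,G} are the angular
derivative of the one-boundary version of ours. Up to normalization, the
matrices of Section 5 are those of \cite{HHMV} and \cite{HHR}. Linearizing an
equipotential condition into a multiplication operator plus a single layer
potential is classical in the theory of rotating liquids of Liapunov and
Lichtenstein \cite{L}. Huang, Tong and Zheng \cite{HTZ}, who construct
$V$-states with corners by a fixed point argument, also solve the streamline
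condition for a continuous graph first and prove regularity afterwards. What
appears to be new here is the differentiability in the supremum norm
(Lemma~\ref{diff}) and its use in the bifurcation argument.

Here is the statement we prove. It is Theorem B of \cite{HHMV}, with the meaning
of a bifurcating curve made explicit. Throughout, $\T=\R/2\pi\mathbb Z$.

\begin{thmB}
Let $0<b<1$, and suppose that the positive integer $m$ satisfies
\begin{equation}\label{hyp}
1+b^m-\frac{1-b^2}{2}\,m<0 .
\end{equation}
Let $\Omega_*$ be either of the numbers
$$
\Omega_m^\pm=\frac{1-b^2}{4}\pm\frac1{2m}
\sqrt{\Big(\frac{m(1-b^2)}2-1\Big)^2-b^{2m}} .
$$
Then there are $\epsilon>0$ and pairwise distinct $m$-fold symmetric doubly
connected $V$-states
$$
D(\xi)=\{re^{i\theta}: r_2(\xi,\theta)<r<r_1(\xi,\theta)\},\qquad|\xi|<\epsilon,
$$
with angular velocities $\Omega(\xi)$, such that $D(0)=A_b$,
$\Omega(0)=\Omega_*$, and $D(\xi)$ is not an annulus for $\xi\ne0$. The function
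$\Omega(\xi)$ is continuous, and the maps $\xi\mapsto r_j(\xi,\cdot)$ are
continuous with values in $C^{1+\alpha}(\T)$ for every $0<\alpha<1$.
\end{thmB}

Condition \eqref{hyp} forces $m\ge3$. For a given $b$ it holds for all large
$m$, so Theorem B implies Theorem A.

\section{The streamline equation of a doubly connected $V$-state}

The stream function of a bounded measurable set $E$ is
$$
\psi_E(z)=\frac1{2\pi}\int_E\log|z-\zeta|\,dA(\zeta).
$$
It belongs to $C^1(\C)$, and
$\nabla\psi_E(z)=\frac1{2\pi}\int_E(\overline z-\overline\zeta)^{-1}dA(\zeta)$;
see \cite[Lemma 4.1]{GT}. We shall use the standard bound
\begin{equation}\label{pot}
\|\nabla\psi_E\|_{C^\alpha(\C)}\le C_\alpha|E|^{(1-\alpha)/2},
\qquad E\subset\{|z|<2\},\quad0<\alpha<1,
\end{equation}
where $|E|$ is the area of $E$. This is H\"older's inequality with exponent
$s=2/(1+\alpha)\in(1,2)$. Indeed, as a function of $\zeta$, $(z-\zeta)^{-1}$ is
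bounded in $L^s(\{|\zeta|<2\})$ uniformly in $z$, and by scaling the norm of
$(z-\zeta)^{-1}-(z'-\zeta)^{-1}$ in $L^s(\C)$ is a finite constant times
$|z-z'|^\alpha$.

\begin{lemma}\label{level}
Let $0<r_2<r_1$ be continuous functions on $\T$, let $\Omega\in\R$, and set
$$
D=\{re^{i\theta}:r_2(\theta)<r<r_1(\theta)\},\qquad
\Psi(z)=\psi_D(z)-\frac\Omega2|z|^2 .
$$
Suppose that $\Psi$ is constant on each component of $\partial D$ and that
$\partial_r\Psi\neq0$ on $\partial D$. Then $r_1,r_2\in C^1(\T)$,
\begin{equation}\label{slope}
r_j'(\theta)=-\frac{\partial_\theta\Psi}{\partial_r\Psi}
\big(r_j(\theta)e^{i\theta}\big),\qquad j=1,2,
\end{equation}
and $D$ is a $V$-state with angular velocity $\Omega$.
\end{lemma}

\begin{proof}
By the implicit function theorem, the level set of $\Psi$ through a boundary
point $r_j(\theta_0)e^{i\theta_0}$ is, near that point, a $C^1$ polar graph.
Since $r_j$ is continuous, this graph agrees with that of $r_j$ near $\theta_0$.
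Hence $r_j\in C^1(\T)$ and \eqref{slope} holds.

Put $v=i\nabla\psi_D$, so that $v-i\Omega z=i\nabla\Psi$. For every test
function $\varphi$, Stokes' theorem gives
$$
\int_D(v-i\Omega z)\cdot\nabla\varphi\,dA=\int_Dd\Psi\wedge d\varphi
=\int_{\partial D}\Psi\,d\varphi=0,
$$
because $\Psi$ is constant on each of the two closed curves. Thus
$\operatorname{div}\big((v-i\Omega z)\chi_D\big)=0$ in the sense of
distributions. By rotation invariance, this is the weak form of \eqref{euler}
for $\omega(z,t)=\chi_D(e^{-i\Omega t}z)$.
\end{proof}

\section{The Banach space and the eigenvalue problem}

Fix $b$, $m$ and $\Omega_*$ as in Theorem B, and write
$$
b_1=1,\qquad b_2=b,\qquad\beta=\frac{1-b^2}2 .
$$
Let $X$ be the space of pairs $f=(f_1,f_2)$ of real continuous functions on $\T$
that are even, $2\pi/m$-periodic and of mean zero, with the norm
$\|f\|=\max_j\|f_j\|_\infty$. Let $V$ be the ball
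$\|f\|<\frac14\min(b^2,1-b^2)$. For $f\in V$ set
$$
r_j=\sqrt{b_j^2+2f_j},\qquad
D_f=\{re^{i\theta}:r_2(\theta)<r<r_1(\theta)\},\qquad\psi_f=\psi_{D_f}.
$$
Then $0<r_2<r_1<2$, so $D_f$ is an $m$-fold symmetric doubly connected domain,
and $D_0=A_b$. Denoting the mean over $\T$ by $\langle\cdot\rangle$, define
$G=(G_1,G_2)$ by
$$
G_j(f)=u_j-\langle u_j\rangle,\qquad
u_j(\theta)=\psi_f\big(r_j(\theta)e^{i\theta}\big).
$$
The function $\psi_f$ is continuous and has the symmetries of $D_f$, so $G$ maps
$V$ into $X$. Moreover $G(0)=0$, since $\psi_0$ is radial. On the $j$-th
boundary curve, $\psi_f-\Omega|z|^2/2$ equals
$u_j-\Omega f_j-\Omega b_j^2/2$. It is therefore constant on each of the two
curves if and only if
\begin{equation}\label{eig}
G(f)=\Omega f .
\end{equation}

We solve \eqref{eig} with the theorem on bifurcation from a simple eigenvalue.
The statement below is \cite[Theorem 1.7]{CR} for the map
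$F(\Omega,f)=G(f)-\Omega f$. The only smoothness assumed there is the continuity
of $F_\Omega$, $F_f$ and $F_{\Omega f}$, which here are $-f$, $G'(f)-\Omega$ and
$-\mathrm{Id}$.

\begin{thmCR}
Let $V$ be an open neighborhood of $0$ in a real Banach space $X$, and let
$G:V\to X$ be of class $C^1$ with $G(0)=0$. Suppose that the kernel of
$G'(0)-\Omega_*$ is spanned by a vector $h_*\ne0$, and that its range has
codimension one and does not contain $h_*$. Let $Z$ be a closed complement of
$\R h_*$. Then there are $\epsilon>0$ and continuous maps
$\Omega:(-\epsilon,\epsilon)\to\R$ and $g:(-\epsilon,\epsilon)\to Z$, with
$\Omega(0)=\Omega_*$ and $g(0)=0$, such that the solutions of \eqref{eig} in a
neighborhood of $(\Omega_*,0)$ are those with $f=0$ together with
\begin{equation}\label{branch}
\Omega=\Omega(\xi),\qquad f=f(\xi)=\xi h_*+\xi g(\xi),\qquad|\xi|<\epsilon .
\end{equation}
\end{thmCR}

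\section{Differentiability of $G$}

\begin{lemma}\label{diff}
The map $G:V\to X$ is of class $C^1$.
\end{lemma}

\begin{proof}
For positive $p,q\in C(\T)$, let $U(p,q)(\theta)$ be the stream function of the
star-shaped set $\{re^{i\eta}:0\le r<\sqrt{q(\eta)}\}$ evaluated at
$z=\sqrt{p(\theta)}\,e^{i\theta}$. Then
\begin{equation}\label{uj}
u_j=U(r_j^2,r_1^2)-U(r_j^2,r_2^2).
\end{equation}
Since $r_j^2$ is affine in $f$, it suffices to prove that $U$ is of class $C^1$
with values in $C(\T)$.

In the integral defining $U$, substitute $\zeta=z\sqrt t\,e^{i\eta}$. Then
$dA(\zeta)=\frac12p(\theta)\,dt\,d\eta$ and
$$
\log|z-\zeta|=\tfrac12\log p(\theta)+k(t,\eta),\qquad
k(t,\eta)=\log|1-\sqrt t\,e^{i\eta}| .
$$
Consequently
\begin{equation}\label{U}
U(p,q)=\frac{\langle q\rangle}4\log p+\frac p{4\pi}\,N(w),\qquad
w(\theta,\eta)=\frac{q(\theta+\eta)}{p(\theta)},
\end{equation}
where, for any positive $w\in C(\T^2)$,
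$$
N(w)(\theta)=\int_0^{2\pi}\!\!\int_0^{w(\theta,\eta)}k(t,\eta)\,dt\,d\eta .
$$
Products, and reciprocals and logarithms of positive functions, are smooth
operations in the supremum norm. So we need only show that $N$ is of class
$C^1$. We claim that its derivative is
\begin{equation}\label{Nprime}
\big(N'(w)h\big)(\theta)=\int_0^{2\pi}k\big(w(\theta,\eta),\eta\big)\,
h(\theta,\eta)\,d\eta,\qquad h\in C(\T^2).
\end{equation}

Fix $R>\|w\|_\infty$. For $0\le t\le R$ we have
$$
|\sin\eta|\le|e^{-i\eta}-\sqrt t\,|=|1-\sqrt t\,e^{i\eta}|\le1+\sqrt R .
$$
Hence $|k(t,\eta)|$ is bounded by an integrable function of $\eta$ alone, and
$k(\cdot,\eta)$ is uniformly continuous on $[0,R]$ whenever $\sin\eta\ne0$. By
dominated convergence, $N(w)\in C(\T)$, formula \eqref{Nprime} defines a bounded
operator from $C(\T^2)$ to $C(\T)$, and
$$
\mu(\delta)=\int_0^{2\pi}
\sup_{\substack{t,t'\in[0,R]\\|t-t'|\le\delta}}|k(t,\eta)-k(t',\eta)|\,d\eta
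\longrightarrow0\qquad\text{as }\delta\to0 .
$$
If $\delta=\|h\|_\infty$ is so small that $0<w+h<R$, the definition of $\mu$
gives
$$
\|N(w+h)-N(w)-N'(w)h\|_\infty\le\delta\,\mu(\delta),\qquad
\|N'(w+h)-N'(w)\|\le\mu(\delta).
$$
The first inequality proves the claim, and the second shows that $N'$ is
continuous.
\end{proof}

\section{Spectral study of $G'(0)$}

The remaining hypotheses of the Crandall--Rabinowitz theorem are the content of
the next lemma, which is proved in the three subsections that follow.

\begin{lemma}\label{spec}
We have $0<\Omega_*<\beta$. The kernel of $G'(0)-\Omega_*$ is spanned by a
function $h_*=a_*\cos m\theta$ with $a_*\in\R^2\setminus\{0\}$. Its range has
codimension one and does not contain $h_*$.
\end{lemma}

\subsection{Computation of $G'(0)$}

Let $h\in X$. By \eqref{uj} and the chain rule, the variation of $u_j$ at $f=0$
in the direction $h$ is the sum of two terms.

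In the first, the point of evaluation moves while the domain remains $A_b$.
Regarding $\psi_0$ as a function of $r$, this term is $\psi_0'(b_j)h_j/b_j$.
From $\Delta\psi_0=\chi_{A_b}$ we get
$2\pi r\,\psi_0'(r)=|A_b\cap\{|z|<r\}|$, so
\begin{equation}\label{radial}
\psi_0'(1)=\beta,\qquad\psi_0'(b)=0 .
\end{equation}

In the second, the domain moves while the point is fixed. Since
$\langle h_l\rangle=0$ for $l=1,2$, formulas \eqref{U} and \eqref{Nprime} give
$\partial_qU(b_j^2,b_l^2)(2h_l)=-K_{b_l/b_j}h_l$, where
$$
K_\rho u(\theta)=-\frac1{2\pi}\int_0^{2\pi}\log|1-\rho e^{i\eta}|\,
u(\theta+\eta)\,d\eta .
$$
These operators preserve the functions of mean zero. On such functions
$K_{1/b}=K_b$, because $|1-e^{i\eta}/b|=|1-be^{i\eta}|/b$. Adding the two terms,
we find
\begin{equation}\label{lin}
G'(0)=\begin{pmatrix}\beta&0\\0&0\end{pmatrix}
+\begin{pmatrix}-K_1&K_b\\-K_b&K_1\end{pmatrix}.
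\end{equation}
For $0<\rho\le1$ we have, with convergence in $L^2(\T)$,
\begin{equation}\label{series}
-\log|1-\rho e^{i\eta}|=\sum_{n\ge1}\frac{\rho^n}n\cos n\eta .
\end{equation}
Therefore, if $a_n\in\R^2$, $n=m,2m,\dots$, are the cosine coefficients of $h$,
those of $G'(0)h$ are $M_na_n$, where
$$
M_n=\begin{pmatrix}\beta&0\\0&0\end{pmatrix}
+\frac1{2n}\begin{pmatrix}-1&b^n\\-b^n&1\end{pmatrix}.
$$

\subsection{The eigenvalues of $M_n$}

Expanding the determinant,
$$
\det(M_n-\Omega)=\Big(\Omega-\frac\beta2\Big)^2-\frac{d_n}4,\qquad
d_n=\Big(\beta-\frac1n\Big)^2-\Big(\frac{b^n}n\Big)^2 .
$$
Hypothesis \eqref{hyp} says that $\beta-1/m>b^m/m$. As $n$ grows, $\beta-1/n$
increases and $b^n/n$ decreases. Hence
$$
0<d_m<d_n<\beta^2,\qquad n>m .
$$
It follows that the eigenvalues of $M_m$, which are
$\frac12(\beta\pm\sqrt{d_m})=\Omega_m^\pm$, are distinct and lie in $(0,\beta)$.
It also follows that neither of them is an eigenvalue of $M_n$ for $n>m$.

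\subsection{Kernel, range and transversality}

Let $a_*$ be an eigenvector of $M_m$ for the eigenvalue $\Omega_*$. Comparing
Fourier coefficients, we see that the kernel of $G'(0)-\Omega_*$ is spanned by
$h_*=a_*\cos m\theta$.

The series \eqref{series} converges in $L^1(\T)$, so the second term in
\eqref{lin} is a norm limit of finite rank operators on $X$ and is compact. The
matrix $\operatorname{diag}(\beta-\Omega_*,-\Omega_*)$ is invertible. By the
Fredholm alternative, the codimension of the range of $G'(0)-\Omega_*$ equals
the dimension of its kernel, which is one.

Finally, if $h_*$ were in the range, we would have $(M_m-\Omega_*)a=a_*$ for
some $a\in\R^2$. Then $M_m$ would have a Jordan block of size two, which is
impossible because its eigenvalues are distinct. This proves
Lemma~\ref{spec}.\qed

\section{Bifurcation at $\Omega_m^\pm$}

We can now prove Theorem B. By Lemmas \ref{diff} and \ref{spec}, the
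Crandall--Rabinowitz theorem yields a curve \eqref{branch} of solutions of
\eqref{eig}. Put $D(\xi)=D_{f(\xi)}$, let $r_j(\xi,\cdot)$ be the corresponding
radii, and set $\Psi_\xi=\psi_{f(\xi)}-\Omega(\xi)|z|^2/2$.

The domains $D(\xi)$ are pairwise distinct, because $\xi$ is the component of
$f(\xi)$ along $h_*$. If $D(\xi)$ is an annulus, then by $m$-fold symmetry its
center is the origin. In that case the components of $f(\xi)$ are constants of
mean zero, and so $\xi=0$.

To see that $D(\xi)$ is a $V$-state we apply Lemma~\ref{level}. By \eqref{eig},
$\Psi_\xi$ is constant on each boundary curve. As $\xi\to0$, the areas of
$D(\xi)\setminus A_b$ and $A_b\setminus D(\xi)$ tend to zero, so
$\nabla\psi_{f(\xi)}\to\nabla\psi_0$ uniformly by \eqref{pot}. In view of
\eqref{radial},
$$
\partial_r\Psi_\xi\big(r_1(\xi,\theta)e^{i\theta}\big)\to\beta-\Omega_*>0,
\qquad
\partial_r\Psi_\xi\big(r_2(\xi,\theta)e^{i\theta}\big)\to-b\,\Omega_*<0,
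$$
uniformly in $\theta$. After decreasing $\epsilon$, we may assume that
$\Omega(\xi)$ is bounded and that $|\partial_r\Psi_\xi|\ge c>0$ on
$\partial D(\xi)$ for $|\xi|<\epsilon$. Thus $D(\xi)$ is a $V$-state with
angular velocity $\Omega(\xi)$.

It remains to check continuity in $C^{1+\alpha}$. Fix $0<\alpha<\gamma<1$. By
\eqref{pot}, $\nabla\Psi_\xi$ is bounded in $C^\gamma(\{|z|\le2\})$, uniformly
in $\xi$. Formula \eqref{slope} shows first that the functions $r_j(\xi,\cdot)$
are uniformly Lipschitz, and then that they are bounded in $C^{1+\gamma}(\T)$.
They therefore stay in a compact subset of $C^{1+\alpha}(\T)$. On such a set
uniform convergence implies convergence in $C^{1+\alpha}(\T)$, and
$\xi\mapsto r_j(\xi,\cdot)$ is continuous in the supremum norm. The proof of
Theorem B is complete.\qed

\section{Conclusion}

Theorem B has been reduced to the integrability of $\log|\sin\eta|$ and the
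monotonicity of the sequence $(d_n)_{n\ge m}$. The fact that
$\Omega_*\notin\{0,\beta\}$ was used twice, once for the Fredholm property and
once for the regularity of the boundary. It means that, in the rotating frame,
the fluid is not at rest on either circle of $\partial A_b$. The excluded values
$0$ and $\beta$ are those at which the linearization was found in \cite{HHMV} to
have a range of infinite codimension.

If the inner curve is omitted, the same argument proves Burbea's theorem. In
that case $G'(0)=\frac12-K_1$, whose eigenvalues $(n-1)/(2n)$ are distinct and
different from $\frac12$. We have not considered the degenerate case $d_m=0$,
which includes $m=2$ and lies outside Theorem B. It requires higher order
expansions and is studied in \cite{HM} and \cite{WXZ}.

\begin{thebibliography}{HHMV}

\bibitem[BHM]{BHM} M. Berti, Z. Hassainia and N. Masmoudi, \emph{Time
quasi-periodic vortex patches of Euler equation in the plane}, Invent. Math.
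\textbf{233} (2023), 1279--1391.

\bibitem[B]{B} J. Burbea, \emph{Motions of vortex patches}, Lett. Math. Phys.
\textbf{6} (1982), 1--16.

\bibitem[CCG]{CCG} A. Castro, D. C\'ordoba and J. G\'omez-Serrano,
\emph{Uniformly rotating analytic global patch solutions for active scalars},
Ann. PDE \textbf{2} (2016), Art. 1.

\bibitem[CR]{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation from
simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem[DZ]{DZ} G. S. Deem and N. J. Zabusky, \emph{Vortex waves: stationary
``V-states'', interactions, recurrence, and breaking}, Phys. Rev. Lett.
\textbf{40} (1978), 859--862.

\bibitem[G]{G} C. Garc\'{\i}a, \emph{Survey on periodic vortex patches},
arXiv:2607.12577.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[HHR]{HHR} Z. Hassainia, T. Hmidi and E. Roulley, \emph{Invariant KAM
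tori around annular vortex patches for 2D Euler equations}, Comm. Math. Phys.
\textbf{405} (2024).

\bibitem[HMW]{HMW} Z. Hassainia, N. Masmoudi and M. H. Wheeler, \emph{Global
bifurcation of rotating vortex patches}, Comm. Pure Appl. Math. \textbf{73}
(2020), 1933--1980.

\bibitem[H]{H} T. Hmidi, \emph{Rotating vortex patches: rigidity, bifurcation,
and unified structures}, arXiv:2609.07895.

\bibitem[HM]{HM} T. Hmidi and J. Mateu, \emph{Degenerate bifurcation of the
rotating patches}, Adv. Math. \textbf{302} (2016), 799--850.

\bibitem[HMV]{HMV} T. Hmidi, J. Mateu and J. Verdera, \emph{Boundary regularity
of rotating vortex patches}, Arch. Ration. Mech. Anal. \textbf{209} (2013),
171--208.

\bibitem[HXX1]{HXX1} T. Hmidi, L. Xue and Z. Xue, \emph{Unified theory on
V-states structures for active scalar equations}, arXiv:2312.02874.

\bibitem[HXX2]{HXX2} T. Hmidi, L. Xue and Z. Xue, \emph{Doubly connected
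V-states in geophysical models: a general framework}, arXiv:2504.08143.

\bibitem[HHMV]{HHMV} F. de la Hoz, T. Hmidi, J. Mateu and J. Verdera,
\emph{Doubly connected V-states for the planar Euler equations}, SIAM J. Math.
Anal. \textbf{48} (2016), 1892--1928; arXiv:1409.7096.

\bibitem[HTZ]{HTZ} D. Huang, J. Tong and X. Zheng, \emph{Uniformly rotating
vortex patches with 90-degree corners}, arXiv:2608.13134.

\bibitem[L]{L} L. Lichtenstein, \emph{Gleichgewichtsfiguren rotierender
Fl\"ussigkeiten}, Springer, Berlin, 1933.

\bibitem[MB]{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and
Incompressible Flow}, Cambridge University Press, 2002.

\bibitem[WXZ]{WXZ} Y. Wang, X. Xu and M. Zhou, \emph{Degenerate bifurcation of
two-fold doubly-connected uniformly rotating vortex patches}, arXiv:2212.01869.

\end{thebibliography}

\end{document}
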